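\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\let\le\leqslant
\let\ge\geqslant

\title[Degree and order of positively curved graphs]{Degree and order of positively curved graphs\\ with forbidden minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esperet and Semaan showed that for $2\le s\le t$, only finitely many connected $K_{s,t}$-minor-free graphs of minimum degree at least $s$ have positive Lin--Lu--Yau curvature.

We prove that these graphs have maximum degree at most $e^{s+o(s)}t$ and order at most $e^{s+o(s)}t^6\log^2t$. The linear dependence of the degree on $t$ is optimal, and the exponential dependence on $s$ is necessary: we construct examples of maximum degree at least $2^{s-o(s)}t$ for all $t\ge s$, and at least $e^{s-o(s)}t$ when $t/s\to\infty$. For surfaces we determine the order asymptotically: the largest positively curved graph of minimum degree at least $3$ and Euler genus at most $g$ has $(2+o(1))g$ vertices.
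\end{abstract}

\maketitle

\section{Introduction}

Ollivier \cite{Oll09} defined the Ricci curvature of a metric space with a random walk by comparing the distance between two points with the cost of transporting one step of the walk from the first point to the second. Lin, Lu and Yau \cite{LLY11} adapted this definition to graphs. We call a graph \emph{positively curved} if it is connected, locally finite, and has positive Lin--Lu--Yau curvature on every edge.

A positively curved graph of bounded degree is finite, by a discrete Bonnet--Myers theorem. Curvature alone does not bound the degrees, since all complete graphs and complete bipartite graphs are positively curved. Lu and Wang \cite{LW26} found that it does bound them in planar graphs of minimum degree at least $3$, and Esperet and Semaan extended this as follows. Let $\mathcal H_{s,t}$ be the class of positively curved $K_{s,t}$-minor-free graphs of minimum degree at least $s$.

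\begin{theorem}[\cite{ES26}]\label{thm:ES}
For all integers $2\le s\le t$, the class $\mathcal H_{s,t}$ consists of finitely many finite graphs.
\end{theorem}

How large can these graphs be? Write $\Delta_{s,t}$ and $n_{s,t}$ for the largest maximum degree and the largest order of a graph in $\mathcal H_{s,t}$. No explicit estimate is stated in \cite{ES26}. The obvious examples, such as $K_{s+t-1}$, have fewer than $s+t$ vertices, and the bounds known for excluded complete minors are polynomial \cite{Son26,Lu26}. Our main result shows that $\Delta_{s,t}$ is linear in $t$ but exponential in $s$.

\begin{theorem}\label{thm:degree}
There is an absolute constant $C$ such that, for all integers $2\le s\le t$,
\[
\Bigl(1+\frac st\Bigr)^{t}e^{-C\sqrt s\log^2s}\cdot t\ \le\ \Delta_{s,t}\ \le\ e^{s+C\sqrt s\log^2s}\cdot t .
\]
\end{theorem}

The factor $(1+s/t)^t$ equals $2^s$ at $t=s$ and increases to $e^s$. Hence, as $s\to\infty$, we have $\Delta_{s,t}=2^{\Theta(s)}t$ uniformly in $t\ge s$, and $\Delta_{s,t}=e^{(1+o(1))s}t$ whenever $t/s\to\infty$.

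\medskip

Our second result shows that the order is at most linear in the maximum degree. It needs no assumption on the minimum degree.

\begin{theorem}\label{thm:order}
There is an absolute constant $C$ such that, for all integers $2\le s\le t$, every finite positively curved $K_{s,t}$-minor-free graph $G$ satisfies
\[
|V(G)|\le Cs^{12}t^5\log^2t\cdot\Delta(G).
\]
Consequently, $n_{s,t}\le e^{s+O(\sqrt s\log^2s)}\,t^6\log^2t$.
\end{theorem}

Since $n_{s,t}>\Delta_{s,t}$, this gives $n_{s,t}=e^{(1+o(1))s}$ when $t/s\to\infty$ and $\log t=o(s)$. For fixed $s$ we do not determine the growth of $n_{s,t}$. Theorem~\ref{thm:degree} and the spectral estimate recorded in \cite{ES26} give $n_{s,t}=O_s(t^5\log^2t)$, and we do not know whether $n_{s,t}=O_s(t)$.

A linear bound does hold for graphs on surfaces, which are the main application of Theorem~\ref{thm:ES} in \cite{ES26}. Here we also obtain the right constant.

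\begin{theorem}\label{thm:genus}
The largest order of a positively curved graph of minimum degree at least $3$ and Euler genus at most $g$ is $(2+o(1))g$ as $g\to\infty$.
\end{theorem}

The proof of Theorem~\ref{thm:degree} also shows that the conclusion of Theorem~\ref{thm:ES} only requires two forbidden subgraphs. Let $K_r^{(1)}$ be the graph obtained from $K_r$ by subdividing each edge exactly once.

\begin{theorem}\label{thm:subgraph}
Let $r,s,t\ge2$. A positively curved graph of minimum degree at least $s$ that contains neither $K_{s,t}$ nor $K_r^{(1)}$ as a subgraph has maximum degree at most $(120s^2r^3)^{s+1}t$. In particular, there are finitely many such graphs.
\end{theorem}

Esperet and Semaan proved a version of Theorem~\ref{thm:ES} for $1$-shallow minors, that is, minors whose branch sets are stars, assuming bounded maximum average degree. As $K_{s,t}$ is a $1$-shallow minor of $K_{s+t}^{(1)}$, Theorem~\ref{thm:subgraph} removes this assumption. Hypercubes are no obstruction, because the $r$-dimensional hypercube contains $K_r^{(1)}$.

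Finally, the same tools apply to subdivisions of complete graphs.

\begin{theorem}\label{thm:cliques}
Let $h\ge3$ and let $G$ be positively curved.
\begin{enumerate}
\item If $\delta(G)\ge h-1$ and $G$ contains no subdivision of $K_h$, then $\Delta(G)=O(h^4)$.
\item If $\delta(G)\ge h-1$ and $G$ contains no subdivision of $K_h$ in which each edge is subdivided at most once, then $\Delta(G)=O(h^8)$.
\item If $\delta(G)\ge h$ and $G$ does not contain $K_h^{(1)}$, then $\Delta(G)=O(h^8)$.
\end{enumerate}
\end{theorem}

Lu \cite{Lu26} proved the bound $O(h^7)$ in (1). In (2) and (3) he proved $\exp(O(h\log h))$, and left open whether a polynomial bound holds.

\subsection*{Related work}
For $s=2$, Bai, Liu and Song \cite{BLS26} obtained the sharp degree bound and explicit bounds on the order. For positively curved $K_h$-minor-free graphs of minimum degree at least $h-1$, Song \cite{Son26} proved $\Delta(G)=O(h^5\log^{3/2}h)$ and $|V(G)|\le2h\Delta(G)^6$. Lu \cite{Lu26} improved her degree bound to $O(h^3\log^{3/2}h)$. For graphs of Euler genus $g$ and minimum degree at least $3$, Bai, Liu and Peng \cite{BLP26} bounded the maximum degree by $2g+O(\sqrt g+1)$, under a weaker curvature assumption than ours. Theorem~\ref{thm:genus} shows that under positive curvature the same leading term bounds the total number of vertices. Section~\ref{sec:local} builds on ideas from \cite{ES26,Son26,Lu26}, as we indicate there.

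\subsection*{Organization of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:LLY} collect what we need about graphs and about curvature. Section~\ref{sec:local} studies the neighbourhood of a vertex of large degree. Theorems~\ref{thm:degree}, \ref{thm:subgraph} and~\ref{thm:cliques} are proved in Section~\ref{sec:degree}, Theorem~\ref{thm:order} in Section~\ref{sec:order}, and Theorem~\ref{thm:genus} in Section~\ref{sec:genus}.

\section{Preliminaries on graphs}\label{sec:prelim}

\subsection{Notation}
Graphs are simple and locally finite, and logarithms are natural. We write $N(v)$, $N[v]$ and $d(v)$ for the neighbourhood, closed neighbourhood and degree of $v$, and $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree. For a set $S$ we put $N(S)=\bigcup_{v\in S}N(v)$, which may intersect $S$, and $N[S]=N(S)\cup S$. For a finite set $F\subseteq V(G)$, let
\[
\nu_k(F):=\bigl|\{v\notin F:\ |N(v)\cap F|\ge k\}\bigr| .
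\]

\subsection{Minors and surfaces}
A graph $H$ is a \emph{minor} of $G$ if $G$ has disjoint connected vertex sets, one \emph{branch set} for each vertex of $H$, such that the branch sets of adjacent vertices are joined by an edge. We use the following theorems of Reed and Wood, and of Kolbe and Spalding-Jamieson, only in Section~\ref{sec:order}.

\begin{theorem}[\cite{RW16}]\label{thm:RW}
Every finite graph of average degree at least $|V(H)|+6.291|E(H)|$ has $H$ as a minor. In particular, for $s,t\ge2$, finite $K_{s,t}$-minor-free graphs have average degree at most $8st$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.14]{KS26}}]\label{thm:KS}
Let $h\ge3$ and let $G$ be a connected $K_h$-minor-free graph on $n\ge2$ vertices. The smallest positive eigenvalue of the normalized Laplacian of $G$ is $O(\Delta(G)h^2\log^2h/n)$.
\end{theorem}

By Euler's formula, an $n$-vertex graph of Euler genus at most $g$ has at most $3(n+g)$ edges. If it is bipartite and $n\ge3$, it has at most $2(n+g-2)$ edges. Thus graphs of Euler genus at most $g$ have no $K_{3,2g+3}$ minor. By a theorem of Ringel, $K_{3,2g+2}$ has Euler genus $g$. See \cite{MT01} for these facts.

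The next observation is a standard device; variants appear in \cite{OOW19,Lu26}.

\begin{observation}\label{obs:pairs}
Let $F\subseteq V(G)$ be finite. There are a graph $\Gamma$ on $F$ and distinct vertices $w_e\notin F$, for $e\in E(\Gamma)$, such that each $w_e$ is adjacent in $G$ to both ends of $e$, and $N(y)\cap F$ is a clique of $\Gamma$ for every other vertex $y\notin F$.
\end{observation}

\begin{proof}
Choose $\Gamma$ and the $w_e$ with the first property and with $|E(\Gamma)|$ maximum. If an unused vertex $y\notin F$ had two neighbours in $F$ that are non-adjacent in $\Gamma$, we could add this pair $e$ to $\Gamma$ with $w_e=y$.
\end{proof}

\section{Lin--Lu--Yau curvature}\label{sec:LLY}

Let $G$ be connected, with at least two vertices. For $f\colon V(G)\to\mathbb R$, put
\[
Pf(v):=\frac1{d(v)}\sum_{w\in N(v)}f(w).
\]
The normalized Laplacian has the same eigenvalues as $I-P$. We call $f$ \emph{$1$-Lipschitz} if $|f(u)-f(v)|\le1$ for every edge $uv$. The following formula of M\"unch and Wojciechowski can serve as the definition of the curvature.

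\begin{theorem}[\cite{MW19}]\label{thm:MW}
The Lin--Lu--Yau curvature of an edge $xy$ is the minimum of $1-\bigl(Pf(y)-Pf(x)\bigr)$ over all integer-valued $1$-Lipschitz functions $f$ with $f(x)=0$ and $f(y)=1$.
\end{theorem}

We need two consequences. The first is a simplified form of an inequality of Lu and Wang \cite{LW26}.

\begin{lemma}\label{lem:hall}
Let $xy$ be an edge of a positively curved graph, let $c=|N(x)\cap N(y)|$, and let $S\subseteq N(y)\setminus\{x\}$. Then
\[
|N(S)\cap N(x)|>\frac{|S|}{d(y)}\,d(x)-2(c+1).
\]
\end{lemma}

\begin{proof}
Let $T=S\cup\{y\}$ and $f=\max\{1-\dist(\cdot,T),-1\}$. Then $f(x)=0$, $f(y)=1$ and $Pf(y)=|S|/d(y)$. Moreover,
\[
d(x)\bigl(Pf(x)+1\bigr)=|N(x)\cap N[T]|+|N(x)\cap T|\le|N(S)\cap N(x)|+2(c+1).
\]
The result follows from $Pf(y)<Pf(x)+1$.
\end{proof}

The second extends the integrality bound on the curvature of an edge used in \cite{LW26,ES26}.

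\begin{lemma}\label{lem:two}
Let $u,v$ be vertices at distance $\ell\ge1$ in a positively curved graph. Let $f$ be $1$-Lipschitz, and put $\sigma=\ell-f(v)+f(u)$. Then
\[
Pf(v)-Pf(u)\le\ell+\sigma-\frac1{d(u)d(v)} .
\]
\end{lemma}

\begin{proof}
Suppose first that $\sigma=0$ and $f$ is integer-valued. Then $f$ increases by $1$ along each edge of a shortest path from $u$ to $v$. Summing over these edges gives $Pf(v)-Pf(u)<\ell$. Both sides are multiples of $1/(d(u)d(v))$, so the bound follows.

If $\sigma=0$ and $f$ is real-valued, write $f=\int_0^1\lfloor f+\xi\rfloor\,d\xi$. Each function $\lfloor f+\xi\rfloor$ is $1$-Lipschitz and increases by $\ell$ from $u$ to $v$, so we may integrate the previous bound.

In general, apply the case $\sigma=0$ to $f'=\max\{f,\ f(u)+\ell-\dist(v,\cdot)\}$. This function satisfies $f'(v)-f'(u)=\ell$ and $f\le f'\le f+\sigma$.
\end{proof}

For $f=\dist(u,\cdot)$, the lemma shows that $Pf-f$ drops by at least $\Delta(G)^{-2}$ along each edge of a shortest path starting at $u$. As $|Pf-f|\le1$, the diameter is at most $2\Delta(G)^2$. So there are finitely many positively curved graphs of any given maximum degree.

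\section{The neighbourhood of a vertex of large degree}\label{sec:local}

In this section, $G$ is positively curved and $x$ is a vertex of degree $D$. We show that either the neighbours of $x$ have almost disjoint neighbourhoods, which yields large minors and subdivisions, or many of them are attached to one small set.

\subsection{Spread sets}

\begin{definition}
Let $\eps,\theta\in(0,1)$. A non-empty set $Y\subseteq N(x)$ is \emph{$(\eps,\theta)$-spread} if there is a set $Z\subseteq V(G)\setminus Y$ containing $x$ such that
\begin{itemize}
\item each vertex outside $Z$ has at most $\eps D$ neighbours in $N(x)$ and at most $\eps|Y|$ neighbours in $Y$, and
\item each $y\in Y$ has at most $\theta d(y)$ neighbours in $Z$.
\end{itemize}
\end{definition}

In the next lemma, part (1) uses the star contractions of \cite{ES26}, and part (3) is a version of the rainbow clique argument of \cite{Lu26}.

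\begin{lemma}\label{lem:spread}
Let $Y\subseteq N(x)$ be $(\eps,\theta)$-spread, and let $h,r,s,t\ge2$.
\begin{enumerate}
\item If $\max\{\theta,s\eps\}\le\frac1{10s}$ and $D\ge2t$, then $G$ has a $K_{s,t}$ minor.
\item If $\max\{\theta,h\eps\}\le\frac1{100}$ and $D\ge h^2$, then $G$ contains a subdivision of $K_h$.
\item If $\max\{\theta,r\eps\}\le\frac1{10r^2}$ and $|Y|\ge D/2$, then $G$ contains $K_r^{(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\theta<1$, some vertex outside $Z$ has a neighbour in $Y$. Hence $1\le\eps|Y|\le\eps D$, and $|N(x)\cap N(y)|+1\le2\eps D$ for all $y\in Y$.

Let $q\ge2$, and choose $y_1,\dots,y_q\in Y$ independently and uniformly at random. For $i\in[q]=\{1,\dots,q\}$ and $J\subseteq[q]\setminus\{i\}$, put
\[
S(i,J):=N(y_i)\setminus\Bigl(Z\cup\bigcup_{j\in J}N[y_j]\Bigr).
\]
A fixed vertex outside $Z$ lies in $N[y_j]$ with probability at most $\eps+1/|Y|\le2\eps$. So the expectation of $|S(i,J)|/d(y_i)$ is at least $1-\theta-2(q-1)\eps$. Lemma~\ref{lem:hall}, applied to the edge $xy_i$, gives
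\begin{equation}\label{eq:miss}
\mathbb E\,\bigl|N(x)\setminus N(S(i,J))\bigr|\le\bigl(\theta+2(q-1)\eps+4\eps\bigr)D\le(\theta+3q\eps)D .
\end{equation}
Write $S_i=S(i,[q]\setminus\{i\})$ and $B_i=S_i\cup\{y_i\}$. The sets $B_i$ with $S_i\ne\varnothing$ are connected and pairwise disjoint, and each has at most $2\eps D$ vertices in $N(x)$.

\smallskip
(1) Take $q=s$. By \eqref{eq:miss}, some outcome has $\sum_i|N(x)\setminus N(S_i)|\le0.4D$. In particular no $S_i$ is empty. The sets $B_i$ contain at most $2s\eps D\le0.1D$ vertices of $N(x)$ in total. Thus at least $D/2\ge t$ vertices lie outside all the $B_i$ and have a neighbour in each of them. This gives a $K_{s,t}$ minor.

\smallskip
(2) Take $q=2h$. Some outcome has $\sum_i|N(x)\setminus N(S_i)|\le0.14hD$. After relabelling, $|N(x)\setminus N(S_i)|\le0.14D$ for all $i\le h$. We join the pairs $y_i,y_j$ with $i<j\le h$ one at a time, by paths $y_iwvw'y_j$ with $w\in S_i$, $w'\in S_j$ and $v\in N(x)$. When choosing $v$, we avoid
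\begin{itemize}
\item at most $0.28D$ vertices outside $N(S_i)\cap N(S_j)$,
\item at most $2h\eps D\le0.02D$ neighbours of previously used vertices of $S_i\cup S_j$,
\item at most $0.02D$ vertices of $B_1\cup\dots\cup B_h$, and
\item fewer than $h^2/2\le D/2$ middle vertices of earlier paths.
\end{itemize}
A choice is always available, and the resulting paths form a subdivision of $K_h$.

\smallskip
(3) Take $q=r$. For $i<j$, the vertex $y_j$ is independent of the set $S_{ij}=S(i,[r]\setminus\{i,j\})$. By \eqref{eq:miss} and $|Y|\ge D/2$, the probability that $y_j\notin N(S_{ij})$ or $y_j=y_i$ is at most $2(\theta+3r\eps)+\eps\le1/r^2$. So in some outcome the $y_i$ are distinct and there is a vertex $w_{ij}\in S_{ij}\cap N(y_j)$ for all $i<j$. Each $w_{ij}$ is adjacent to $y_i$ and $y_j$, and lies in no $N[y_k]$ with $k\ne i,j$. These vertices are therefore all distinct, and they form a copy of $K_r^{(1)}$.
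\end{proof}

\subsection{Neighbourhoods with no large spread set}
The next proof starts from the partition of $N(x)$ introduced by Song \cite{Son26} and also used in \cite{Lu26,BLP26}. Those papers go on to bound the number of vertices with many neighbours in $N(x)$. We do not need to bound it, since a small subset of these vertices suffices.

\begin{lemma}\label{lem:hubs}
Suppose that $\delta(G)\ge s\ge2$. Let $0<\eps<1/(3s)$ be such that $m=4s/\eps$ is an integer. If $N(x)$ has no $(\eps,3s\eps)$-spread subset of size at least $D/2$, then there is a set $F$ of at most $m$ vertices with
\[
D\le m^2+2\nu_s(F)+\frac1s\sum_{k=s+1}^m\nu_k(F)\le m^2+m\,\nu_s(F).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices with more than $\eps D/2$ neighbours in $N(x)$, so that $x\in Z$. Let $Y$ be the set of vertices of $N(x)\setminus Z$ with fewer than $s$ neighbours in $Z$.

Each $y\in Y$ has a neighbour $w\notin Z$, because $d(y)\ge s$. As $y\in N(w)\cap N(x)$, we have $\eps D/2\ge1$. Lemma~\ref{lem:hall} with $S=\{w\}$ now gives
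\[
\frac D{d(y)}<\frac{\eps D}2+2\Bigl(\frac{\eps D}2+1\Bigr)\le\frac{5\eps D}2 .
\]
Hence $s<3s\eps\,d(y)$. If $|Y|\ge D/2$, then $Y$ is $(\eps,3s\eps)$-spread. So $|Y|<D/2$.

If $|Z|\le m$, take $F=Z$. Then $D/2\le m+\nu_s(F)$, which implies the first inequality. Otherwise, let $F$ be any $m$-element subset of $Z$. Then
\[
2sD=\frac{m\eps D}2\le\sum_{v\in N(x)}|N(v)\cap F|\le m^2+sD+\sum_{k=s+1}^m\nu_k(F),
\]
where the term $m^2$ accounts for the vertices $v\in F$. The first inequality follows again. The second holds because $\nu_k(F)\le\nu_s(F)$ for $k\ge s$ and $2+m/s\le m$.
\end{proof}

\section{The maximum degree of positively curved $K_{s,t}$-minor-free graphs}\label{sec:degree}

We first bound $\nu_s(F)$ in $K_{s,t}$-minor-free graphs and deduce the upper bound of Theorem~\ref{thm:degree}. We then give the construction for the lower bound, and end with the proofs of Theorems~\ref{thm:subgraph} and~\ref{thm:cliques}.

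\subsection{Vertices with many neighbours in a small set}
Counting common neighbours gives $\nu_s(F)\le t\binom{|F|}s$, which would cost a factor $s^{\Theta(s)}$. To do better, we colour $F$ at random with $s$ colours. As in the argument of Erd\H{o}s and Kleitman \cite{EK68}, a given $s$-set receives all the colours with probability at least $e^{-s}$. The colour classes need not be connected, so they cannot be used directly as branch sets. We deal with this by first passing to a part of $F$ in which almost all the relevant pairs can be linked, using the fingerprint idea of Kleitman and Winston \cite{KW82}.

\begin{proposition}\label{prop:rainbow}
Let $s\ge2$, let $G$ be $K_{s,t}$-minor-free, and let $F$ be a set of at most $m$ vertices, where $m\ge1$. Then
\[
\nu_s(F)\le m^2+2te^s(m+1)^{1+\sqrt s\,(4+\log m)} .
\]
\end{proposition}

\begin{proof}
Let $\Gamma$ and the vertices $w_e$ be given by Observation~\ref{obs:pairs}. Let $A_0$ be the set of vertices counted by $\nu_s(F)$ other than the $w_e$, so that $|A_0|\ge\nu_s(F)-m^2$. For each $y\in A_0$, fix an $s$-element set $Q_y\subseteq N(y)\cap F$. It is a clique of $\Gamma$. Put $\eta=s^{-1/2}$.

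\medskip\noindent\textbf{Step 1: fingerprints.}
For $T\subseteq F$, let $X(T)$ be the set of vertices of $F\setminus T$ that are adjacent in $\Gamma$ to all of $T$. Given $y\in A_0$, start with $T=\varnothing$. As long as some $z\in Q_y\setminus T$ has more than $\eta|X(T)|$ non-neighbours (in $\Gamma$) in $X(T)\setminus\{z\}$, add such a vertex $z$ to $T$.

Throughout, $Q_y\setminus T\subseteq X(T)$, and each step multiplies $|X(T)|$ by at most $1-\eta$. The process therefore stops with $|T|\le1+\sqrt s\log m$. A set of size at most $m$ has at most $(m+1)^b$ subsets of size at most $b$. So the same final set $T$ occurs for all $y$ in some $A_1\subseteq A_0$ with
\[
|A_1|\ge|A_0|\,(m+1)^{-1-\sqrt s\log m}.
\]
It remains to prove that $|A_1|\le2te^s(m+1)^{4\sqrt s}$. Put $X=X(T)$ and $k=s-|T|$. If $k=0$, then $A_1$ is complete to the $s$-set $T$, and $|A_1|<t$. We may thus assume that $k\ge1$.

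\medskip\noindent\textbf{Step 2: a random colouring.}
Colour the vertices of $X$ independently and uniformly with $k$ colours, and choose a uniformly random \emph{root} in each non-empty colour class. Call a vertex of $X$ \emph{stray} if it is neither equal nor adjacent in $\Gamma$ to the root of its class.

Fix $y\in A_1$. The $k$-set $Q=Q_y\setminus T$ receives all $k$ colours with probability $k!/k^k\ge e^{-s}$. Condition on any such colouring of $Q$, and let $z\in Q$ and $v\in X\setminus Q$. The probability that $v$ is the root of the class of $z$ is at most $1/(2k)$, since $v$ must receive the colour of $z$ and then be chosen from a class with at least two elements. By symmetry among the vertices of $X\setminus Q$, it is also at most $1/(|X|-k)$. Hence it is at most $2/|X|$.

By Step 1, $z$ has at most $\eta|X|$ non-neighbours in $X\setminus\{z\}$, all of them outside $Q$. So $z$ is stray with conditional probability at most $2\eta$. By Markov's inequality, with conditional probability at least $1/2$ the set $Q$ has at most $4\eta s=4\sqrt s$ stray vertices.

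It follows that in some outcome, for at least $e^{-s}|A_1|/2$ vertices $y\in A_1$, the set $Q_y\setminus T$ receives all the colours and has at most $4\sqrt s$ stray vertices. Among these $y$, choose a set $A_2$ for which the set $R$ of stray vertices of $Q_y\setminus T$ is always the same, with
\[
|A_2|\ge\tfrac12e^{-s}(m+1)^{-4\sqrt s}\,|A_1| .
\]

\medskip\noindent\textbf{Step 3: the minor.}
Take the singletons $\{z\}$ for $z\in T\cup R$ and, for each of the $k-|R|$ colours not used on $R$, the set of non-stray vertices of that colour. These are $s$ disjoint sets, each connected in $\Gamma$, and each meets $Q_y$ for every $y\in A_2$. Adding to each set the vertices $w_e$ of the edges $e$ inside it makes it connected in $G$. The sets remain disjoint from one another and from $A_2$. So $G$ has a $K_{s,|A_2|}$ minor, and $|A_2|<t$, as required.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:degree}}
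Let $G\in\mathcal H_{s,t}$, and let $x$ be a vertex of degree $D\ge2t$. Put $\eps=1/(30s^2)$ and $m=120s^3$. By Lemma~\ref{lem:spread}(1), $N(x)$ has no $(\eps,3s\eps)$-spread subset. Lemma~\ref{lem:hubs} gives a set $F$ with $|F|\le m$ and $D\le m^2+m\,\nu_s(F)$. By Proposition~\ref{prop:rainbow}, $D\le e^{s+O(\sqrt s\log^2s)}t$. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:degree}}
The graph $K_{s+t-1}$ belongs to $\mathcal H_{s,t}$, so $\Delta_{s,t}\ge t$. By increasing $C$, we may therefore assume that $s$ exceeds a large absolute constant.

We use a random bipartite graph with a small side $Z$, in which all vertices outside $Z$ have degree $s$. The set $Z$ is small enough that two random $s$-subsets overlap substantially, which makes the curvature positive. It is also large enough that a fixed partition of $Z$ into $s$ parts has few transversals, which rules out the minor.

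\medskip\noindent\textbf{The construction.}
Set
\[
a=\Bigl\lceil\frac t{\sqrt s}\Bigr\rceil,\qquad j=\min\{t-a,\lfloor s^{3/2}\rfloor\},\qquad m=s+j,
\]
\[
p=\frac{(m/s)^s}{\binom ms},\qquad M=\Bigl\lfloor\frac ap\,(s+1)^{-3\sqrt s}\Bigr\rfloor .
\]
Note that $m\le2s^{3/2}$ and $m\le2t\le2a\sqrt s$. Let $G$ be the bipartite graph with sides $Z$ and $Y$, of sizes $m$ and $M$, in which the sets $N(y)$ for $y\in Y$ are independent, uniformly random $s$-subsets of $Z$.

We first estimate $M$. Let $\varphi(u)=u\log(1+s/u)$. The largest term in the binomial expansion of $(\frac sm+\frac jm)^m$ is $\binom ms(\frac sm)^s(\frac jm)^j$, so $1/p\ge e^{\varphi(j)}/(m+1)$. The function $\varphi$ is concave, tends to $0$ at $0$, and satisfies $s-s^2/(2u)\le\varphi(u)\le s$. If $j=t-a$, then $\varphi(j)\ge(1-a/t)\varphi(t)\ge\varphi(t)-2\sqrt s$. Otherwise $\varphi(j)\ge s-\sqrt s\ge\varphi(t)-\sqrt s$. In both cases,
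\begin{equation}\label{eq:M}
M\ge\Bigl(1+\frac st\Bigr)^te^{-O(\sqrt s\log s)}\cdot t\ge2^{s/2}.
\end{equation}

We claim that with positive probability the following three properties hold.
\begin{enumerate}
\item For all disjoint $Z_1,\dots,Z_s\subseteq Z$, fewer than $a$ vertices of $Y$ have a neighbour in every $Z_i$.
\item For all $z\in Z$ and $S\subseteq Z\setminus\{z\}$ with $1\le|S|\le s-1$, we have $|N(S)\cap N(z)|>|S|\,d(z)/s$.
\item Every $z\in Z$ has degree at least $Ms/(2m)$.
\end{enumerate}

For (1), a random $s$-set meets every $Z_i$ with probability $\prod_i|Z_i|/\binom ms\le p$. There are at most $(s+1)^m$ choices of the $Z_i$. So (1) fails with probability at most
\[
(s+1)^m\Bigl(\frac{eMp}a\Bigr)^a\le\Bigl(e\,(s+1)^{-\sqrt s}\Bigr)^a<\frac12 .
\]

For (2), fix $z$ and $S$. Given that $z\in N(y)$, the set $N(y)$ meets $S$ with probability at least
\[
1-e^{-|S|(s-1)/m}\ge\frac{|S|}{s-1}\Bigl(1-e^{-(s-1)^2/m}\Bigr)\ge\frac{|S|}{s-1}\Bigl(1-\frac1{2s}\Bigr)\ge\frac{|S|}s+\frac1{2s^2}.
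\]
Here the first inequality is concavity in $|S|$, and the second uses $m\le2s^{3/2}$. Thus $|N(S)\cap N(z)|-|S|d(z)/s$ is a sum of $M$ independent variables with values in $[-1,1]$, each of mean at least $1/(2sm)\ge s^{-3}$. By Hoeffding's inequality and a union bound, (2) fails with probability at most $m2^m\exp(-Ms^{-6}/2)$. In the same way, (3) fails with probability at most $m\exp(-M/(8s))$. By \eqref{eq:M}, both probabilities are less than $1/4$. This proves the claim, and we fix a graph $G$ with the three properties.

By (2), any two vertices of $Z$ have a common neighbour, so $G$ is connected. By (3) and \eqref{eq:M}, $\delta(G)=s$ and $\Delta(G)\ge M/(4\sqrt s)$, which is the bound we want. It remains to check the curvature and the excluded minor.

\medskip\noindent\textbf{The curvature is positive.}
Let $zy$ be an edge with $z\in Z$, and let $f$ be an integer-valued $1$-Lipschitz function with $f(z)=0$ and $f(y)=1$. For $i\in\{1,2\}$, put
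\[
S_i=\{w\in N(y):f(w)\ge i\},\qquad T_i=\{v\in N(z):f(v)\ge i-1\}.
\]
Then $z\notin S_i$, and $T_i$ contains both $y$ and $N(S_i)\cap N(z)$. Hence $|T_i|/d(z)>|S_i|/s$, by (2) if $S_i\neq\varnothing$ and because $y\in T_i$ otherwise. Therefore
\[
Pf(y)=\frac{|S_1|+|S_2|}s<\frac{|T_1|+|T_2|}{d(z)}=Pf(z)+1 ,
\]
and $zy$ has positive curvature by Theorem~\ref{thm:MW}.

\medskip\noindent\textbf{There is no $K_{s,t}$ minor.}
Suppose that there is one. A branch set that misses $Z$ is a single vertex of $Y$, of degree $s$. If such a branch set occurs on the side of size $s$, then $t=s$ and every branch set on the other side meets $Z$, so we may exchange the sides. We can thus assume that the $s$ branch sets on the first side meet $Z$, in sets $Z_1,\dots,Z_s$. At most $m-s\le t-a$ of the other $t$ branch sets meet $Z$. So at least $a$ of them are single vertices of $Y$ with a neighbour in every $Z_i$, contradicting (1). \qed

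\subsection{Forbidden subgraphs and subdivisions}

\begin{proof}[Proof of Theorem~\ref{thm:subgraph}]
Put $\eps=1/(30sr^3)$ and $m=120s^2r^3$. By Lemma~\ref{lem:spread}(3), Lemma~\ref{lem:hubs} applies at every vertex $x$. As there is no $K_{s,t}$ subgraph, $\nu_s(F)\le(t-1)m^s$ whenever $|F|\le m$. Hence $d(x)\le m^2+(t-1)m^{s+1}\le tm^{s+1}$. Finiteness follows from the remark after Lemma~\ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Let $s=h-1$ in cases (1) and (2), and $s=h$ in case (3). In each case, $G$ contains no copy of $K_s^{(1)}$ together with a further vertex adjacent to its $s$ branch vertices. By Observation~\ref{obs:pairs}, it follows that $\nu_s(F')\le\binom{|F'|}2$ for every finite set $F'$.

Let $F$ be finite and $k\ge s$, and form $F'\subseteq F$ by keeping each vertex independently with probability $s/k$. A binomial variable whose mean is an integer has this mean as a median. So each vertex counted by $\nu_k(F)$ is counted by $\nu_s(F')$ with probability at least $1/2$. Taking expectations gives
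\begin{equation}\label{eq:nu}
\nu_k(F)\le(s|F|/k)^2 .
\end{equation}

Take $\eps=1/(300h)$ in case (1) and $\eps=1/(30h^3)$ in cases (2) and (3). Then $m=4s/\eps$ is $O(h^2)$ and $O(h^4)$, respectively. By parts (2) and (3) of Lemma~\ref{lem:spread}, Lemma~\ref{lem:hubs} applies at every vertex $x$ of degree at least $h^2$. With \eqref{eq:nu}, it yields
\[
d(x)\le3m^2+sm^2\sum_{k>s}k^{-2}\le4m^2 .\qedhere
\]
\end{proof}

\section{From the maximum degree to the order}\label{sec:order}

Let $\lambda(G)$ be the smallest positive eigenvalue of $I-P$. It is at least the minimum curvature of an edge \cite{Oll09,LLY11}, and hence at least $\Delta(G)^{-2}$ in a finite positively curved graph. As noted in \cite{ES26}, this combines with Theorem~\ref{thm:KS} to give $|V(G)|=O(\Delta(G)^3t^2\log^2t)$ for $K_{s,t}$-minor-free graphs. To prove Theorem~\ref{thm:order} we bound $\lambda(G)$ from below independently of $\Delta(G)$, by means of the following two propositions.

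\begin{proposition}\label{prop:few}
Let $2\le s\le t$ and $K=4800s^4t$. In a positively curved $K_{s,t}$-minor-free graph, every vertex has at most $K$ neighbours of degree greater than $K$.
\end{proposition}

\begin{proposition}\label{prop:gap}
Let $K\ge1$, and let $G$ be a finite positively curved graph in which every vertex has at most $K$ neighbours of degree greater than $K$. Then $\lambda(G)\ge2^{-11}K^{-3}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:order} assuming Propositions~\ref{prop:few} and~\ref{prop:gap}]
The two propositions give $1/\lambda(G)=O(s^{12}t^3)$. As $G$ has no $K_{2t}$ minor, Theorem~\ref{thm:KS} gives $|V(G)|=O(\Delta(G)t^2\log^2t/\lambda(G))$. The bound on $n_{s,t}$ then follows from Theorem~\ref{thm:degree}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:few}}
Put $\rho=8st$. Let $A$ be a finite set of vertices and let $\alpha$ satisfy $\alpha|A|\ge2\rho$. If $B$ is the set of vertices with more than $\alpha|A|$ neighbours in $A$, then Theorem~\ref{thm:RW} gives
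\[
\alpha|A||B|\le2|E(G[A\cup B])|\le\rho(|A|+|B|)\le\rho|A|+\tfrac12\alpha|A||B| .
\]
Hence $|B|\le2\rho/\alpha$.

Suppose that the set $Y_0$ of neighbours of $x$ of degree greater than $K$ has more than $K$ elements. Put $\eps=1/(10s^2)$. Let $Z$ be the set of vertices with more than $\eps d(x)$ neighbours in $N(x)$ or more than $\eps|Y_0|/2$ neighbours in $Y_0$. Then $x\in Z$. As $\eps K/2\ge2\rho$, the previous paragraph gives
\[
|Z|\le\frac{2\rho}\eps+\frac{4\rho}\eps=\frac K{10s}.
\]
Thus $Y=Y_0\setminus Z$ has at least $|Y_0|/2$ elements and is $(\eps,\frac1{10s})$-spread. Since $d(x)>K\ge2t$, Lemma~\ref{lem:spread}(1) yields a $K_{s,t}$ minor, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:gap}}
As in the usual proof of the spectral gap bound, we consider an edge on which an eigenfunction is steepest. We show that the eigenfunction has some slack between vertices of small degree, and use this slack to perturb it.

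Suppose that $\lambda=\lambda(G)<2^{-11}K^{-3}$, and let $f\ne0$ satisfy $Pf=(1-\lambda)f$. Scale $f$ so that it is $1$-Lipschitz and $f(v)-f(u)=1$ for some edge $uv$. Replacing $f$ by $-f$ if necessary, we may assume that $d(u)\le d(v)$. Put
\[
\sigma(a,b)=\dist(a,b)-f(b)+f(a)\ge0,\qquad \eta=\frac1{64K^2}.
\]
If $1\le\dist(a,b)\le3$, then Lemma~\ref{lem:two} gives $1/(d(a)d(b))\le2\sigma(a,b)+3\lambda$. Hence
\begin{equation}\label{eq:slack}
\sigma(a,b)\ge\eta\quad\text{whenever }1\le\dist(a,b)\le3\text{ and }d(a)d(b)\le16K^2 .
\end{equation}
Moreover, if $f+\psi$ is $1$-Lipschitz and $\psi(u)=\psi(v)$, then Lemma~\ref{lem:two} applied to $f+\psi$ gives
\begin{equation}\label{eq:perturb}
P\psi(v)-P\psi(u)<\lambda .
\end{equation}

\medskip\noindent\textbf{Case 1: $d(u)\le16K$.}
By Lemma~\ref{lem:two}, $d(u)d(v)\ge1/\lambda>2^{11}K^3$, and so $d(v)\ge4Kd(u)$. Let $\psi=\min\{\eta,\sigma(u,\cdot)\}$. Then $\psi(u)=\psi(v)=0$, and
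\[
f+\psi=\min\{f+\eta,\ f(u)+\dist(u,\cdot)\}
\]
is $1$-Lipschitz. We have $P\psi(u)\le\eta(1-1/d(u))$. All but at most $K+1\le2K$ neighbours $b$ of $v$ satisfy $b\ne u$ and $d(b)\le K$, and for these $\psi(b)=\eta$ by \eqref{eq:slack}. So \eqref{eq:perturb} gives
\[
\lambda>\eta\Bigl(\frac1{d(u)}-\frac{2K}{d(v)}\Bigr)\ge\frac\eta{2d(u)}\ge2^{-11}K^{-3},
\]
a contradiction.

\medskip\noindent\textbf{Case 2: $d(u)>16K$.}
Let $c=|N(u)\cap N(v)|$. The uniform distributions on $N(u)$ and $N(v)$ have mass $c/d(v)$ in common, and any two points of their supports are at distance at most $3$. Hence
\[
1-\lambda=Pf(v)-Pf(u)\le3\bigl(1-c/d(v)\bigr),
\]
which gives $d(v)-c\ge d(v)/4$. Let $B$ be the set of vertices of degree at most $K$ in $N(v)\setminus N(u)$, so that $|B|\ge d(v)/4-K>0$. Define
\[
\psi(a)=\max\Bigl\{0,\ \max_{b\in B}\bigl(\eta-\sigma(a,b)\bigr)\Bigr\}.
\]
Then $f+\psi$ is the maximum of $f$ and the functions $f(b)+\eta-\dist(b,\cdot)$, so it is $1$-Lipschitz. As $u\notin B$, each $b\in B$ is at distance $2$ from $u$ and $1$ from $v$. Thus $\sigma(u,b)=\sigma(v,b)$, and $\psi(u)=\psi(v)$.

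We have $0\le\psi\le\eta$, with $\psi=\eta$ on $B$. By \eqref{eq:slack}, $\psi$ vanishes on every neighbour of $u$ of degree at most $K$. So \eqref{eq:perturb} gives
\[
\lambda>\eta\Bigl(\frac14-\frac K{d(v)}-\frac K{d(u)}\Bigr)\ge\frac\eta8=2^{-9}K^{-2},
\]
which is again a contradiction. \qed

\section{The order of positively curved graphs on surfaces}\label{sec:genus}

Let $W_K(G)$ be the set of vertices of degree at most $K$ that have a neighbour of degree at most $K$. Theorem~\ref{thm:genus} follows from Euler's formula and the next proposition, which involves no excluded minor.

\begin{proposition}\label{prop:light}
For all $K\ge1$ and $\eps>0$ there is a constant $C(K,\eps)$ such that every finite positively curved graph $G$ satisfies $|W_K(G)|\le\eps|E(G)|+C(K,\eps)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:genus} assuming Proposition~\ref{prop:light}]
For $g\ge1$, the graph $K_{3,2g+2}$ gives the lower bound $2g+5$.

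Now let $G$ be positively curved, with minimum degree at least $3$ and Euler genus at most $g$. It belongs to $\mathcal H_{3,2g+3}$, so it is finite, say of order $n$. Fix $K$, and let $Z$ be the set of vertices of degree greater than $K$. Since $|E(G)|\le3(n+g)$, we have $|Z|\le6(n+g)/K$.

Let $A$ be the set of vertices outside $Z$ whose neighbours all lie in $Z$. Counting the edges between $A$ and $Z$ gives $3|A|\le2(|A|+|Z|+g)$, that is, $|A|\le2|Z|+2g$. All other vertices lie in $W_K(G)$. By Proposition~\ref{prop:light} with $\eps=1/K$,
\[
n\le2g+3|Z|+|W_K(G)|\le2g+\frac{21(n+g)}K+C(K,1/K).
\]
As $K$ is arbitrary, $n\le(2+o(1))g$.
\end{proof}

To prove Proposition~\ref{prop:light}, we show that electrical flows between the vertices of $W_K(G)$ have bounded congestion, and deduce that these vertices are close to one another on average. The proposition is in the spirit of Salez's theorem that sparse expanders have negative curvature \cite{Sal22}. A different relation between curvature, congestion and average distance was found by M\"unch \cite{Mun22}.

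\begin{proof}[Proof of Proposition~\ref{prop:light}]
Write $W=W_K(G)$, and assume that $|W|>\eps|E(G)|$.

If both ends of an edge $yw$ have degree at most $k$ and $x$ is another neighbour of $y$, then Lemma~\ref{lem:hall} with $S=\{w\}$ gives $k>d(x)/k-2k$. Thus $d(x)<3k^2$. In particular, every neighbour of a vertex of $W$ has degree at most $3K^2$. Iterating along paths, we see that each ball of radius $R$ centred in $W$ has at most $b(K,R)$ vertices, for some function $b$.

Define $L\varphi(v)=d(v)\bigl(P\varphi(v)-\varphi(v)\bigr)$. We claim that if $L\varphi$ vanishes outside $W$ and $|L\varphi|\le2$, then
\begin{equation}\label{eq:gradient}
|\varphi(x)-\varphi(y)|\le12K^2\quad\text{for every edge }xy .
\end{equation}
Indeed, let $\Lambda=\varphi(v)-\varphi(u)$ be the largest increase of $\varphi$ along an edge $uv$. We may assume that $\Lambda>0$. Lemma~\ref{lem:two}, applied to $\varphi/\Lambda$, gives
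\[
\Lambda\le d(v)L\varphi(u)-d(u)L\varphi(v).
\]
The first term is zero unless $u\in W$, in which case its absolute value is at most $6K^2$. The second term is bounded in the same way, and \eqref{eq:gradient} follows.

As $G$ is finite and connected, every function with sum zero lies in the image of $L$. For each $u\in W$, choose $\varphi_u$ with
\[
L\varphi_u=\frac{\mathbf 1_W}{|W|}-\mathbf 1_{\{u\}} .
\]
For any choice of signs, \eqref{eq:gradient} applies to $\sum_{u\in W}\pm\varphi_u$. Choosing the signs separately for each edge, we obtain
\begin{equation}\label{eq:congestion}
\sum_{u\in W}|\varphi_u(x)-\varphi_u(y)|\le12K^2\quad\text{for every edge }xy .
\end{equation}
On the other hand, $\dist(u,\cdot)$ is $1$-Lipschitz, so summation by parts gives
\[
\frac1{|W|}\sum_{v\in W}\dist(u,v)=\sum_{v\in V(G)}\dist(u,v)\,L\varphi_u(v)\le\sum_{xy\in E(G)}|\varphi_u(x)-\varphi_u(y)| .
\]
Summing over $u\in W$ and using \eqref{eq:congestion}, we find a vertex $u\in W$ whose average distance to the vertices of $W$ is at most $12K^2|E(G)|/|W|\le12K^2/\eps$. At least half of $W$ then lies within distance $24K^2/\eps$ of $u$. Therefore $|W|\le2\,b(K,24K^2/\eps)$.
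\end{proof}

\begin{thebibliography}{OOW19}

\bibitem[BLP26]{BLP26}
S.~Bai, S.~Liu and X.~Peng, \emph{A sharp curvature threshold for degree bounds in graphs of bounded Euler genus}, arXiv:2612.08459, 2026.

\bibitem[BLS26]{BLS26}
S.~Bai, X.~Liu and Z.-X.~Song, \emph{Positively Lin--Lu--Yau curved graphs with no $K_{2,t}$ minor}, arXiv:2610.05519, 2026.

\bibitem[EK68]{EK68}
P.~Erd\H{o}s and D.~J.~Kleitman, \emph{On coloring graphs to maximize the proportion of multicolored $k$-edges}, J. Combin. Theory 5 (1968), 164--169.

\bibitem[ES26]{ES26}
L.~Esperet and J.~Semaan, \emph{Positive Lin--Lu--Yau curvature, planar graphs, and forbidden minors}, arXiv:2610.10307, 2026.

\bibitem[KS26]{KS26}
B.~Kolbe and J.~Spalding-Jamieson, \emph{On eigenvalue bounds for bounded genus graphs and minor-free graphs}, arXiv:2608.27179, 2026.

\bibitem[KW82]{KW82}
D.~J.~Kleitman and K.~J.~Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. 41 (1982), 167--172.

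\bibitem[LLY11]{LLY11}
Y.~Lin, L.~Lu and S.-T.~Yau, \emph{Ricci curvature of graphs}, Tohoku Math. J. 63 (2011), 605--627.

\bibitem[Lu26]{Lu26}
L.~Lu, \emph{Topological clique exclusion in positively curved graphs}, arXiv:2611.33694, 2026.

\bibitem[LW26]{LW26}
L.~Lu and Z.~Wang, \emph{On the size of planar graphs with positive Lin--Lu--Yau Ricci curvature}, arXiv:2010.03716.

\bibitem[MT01]{MT01}
B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem[M\"un22]{Mun22}
F.~M\"unch, \emph{Ollivier curvature, betweenness centrality and average distance}, preprint, 2022.

\bibitem[MW19]{MW19}
F.~M\"unch and R.~K.~Wojciechowski, \emph{Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds}, Adv. Math. 356 (2019), 106759.

\bibitem[Oll09]{Oll09}
Y.~Ollivier, \emph{Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal. 256 (2009), 810--864.

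\bibitem[OOW19]{OOW19}
P.~Ossona de Mendez, S.~Oum and D.~R.~Wood, \emph{Defective colouring of graphs excluding a subgraph or minor}, Combinatorica 39 (2019), 377--410.

\bibitem[RW16]{RW16}
B.~Reed and D.~R.~Wood, \emph{Forcing a sparse minor}, Combin. Probab. Comput. 25 (2016), 300--322.

\bibitem[Sal22]{Sal22}
J.~Salez, \emph{Sparse expanders have negative curvature}, Geom. Funct. Anal. 32 (2022), 1486--1513.

\bibitem[Son26]{Son26}
Z.-X.~Song, \emph{On the maximum degree and order of $K_t$-minor-free graphs with positive Lin--Lu--Yau curvature}, arXiv:2610.08706, 2026.

\end{thebibliography}

\end{document}
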